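\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cham}[1]{\mathcal{C}(#1)}
\newcommand{\Poin}{\mathsf{Poin}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\LRmax}{\mathsf{LRmax}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Records and Whitney Numbers for Coxeter Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

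\begin{abstract}
The Whitney numbers of a cone in a real hyperplane arrangement refine its number of chambers. For cones in the braid arrangement, which correspond to posets, Dorpalen-Barry, Kim and Reiner explained this refinement by extending Foata's fundamental transformation and the notion of a left-to-right maximum. We extend
\begin{itemize}
\item their statistic to every cone in every real arrangement, and
\item their bijection to every cone with finitely many chambers in every Coxeter group.
\end{itemize}
The construction is type-free, and it recovers their map exactly. We also show that every probability distribution on the line is a limit of rescaled Whitney numbers of posets of width at most four. In particular, these numbers can have arbitrarily many peaks.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of affine hyperplanes in $V=\R^n$, and let $\K$ be a nonempty open convex set that meets only finitely many of them. The main case is that of a \emph{cone}, an intersection of open halfspaces bounded by hyperplanes of $\A$. The hyperplanes cut $\K$ into a set $\cham{\K}$ of open \emph{chambers}. By a \emph{flat} we always mean an intersection of hyperplanes of $\A$ that meets $\K$, including $V$ itself. Order the flats by reverse inclusion, and let $\mu$ be their M\"obius function. The \emph{Poincar\'e polynomial} and the \emph{Whitney numbers} $c_k(\K)$ are defined by
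\[
\Poin(\K,t)=\sum_{k\ge0}c_k(\K)\,t^k:=\sum_{\text{flats }X}|\mu(V,X)|\,t^{\codim X},
\]
and Zaslavsky \cite{Z} proved that
\begin{equation}\label{zas}
\#\cham{\K}=\Poin(\K,1).
\end{equation}

In the braid arrangement $\{x_i=x_j\}$, the cones are the sets $\K_P=\{x: x_i<x_j\text{ for }i<_Pj\}$ attached to posets $P$ on $[n]$, and the chambers of $\K_P$ are indexed by the linear extensions of $P$. Write $\Poin(P,t)$ and $c_k(P)$ in this case. A permutation is \emph{$P$-transverse} if its fixed space meets $\K_P$. The central result of Dorpalen-Barry, Kim and Reiner \cite[Theorem 1.2]{DKR} is a bijection $\Psi_P$ from linear extensions to $P$-transverse permutations. It carries a statistic $\LRmax_P$, the number of \emph{$P$-left-to-right maxima}, to the number of cycles, so that
\begin{equation}\label{dkr}
\Poin(P,t)=\sum_{\sigma}t^{\,n-\LRmax_P(\sigma)}.
\end{equation}
For an antichain, $\Psi_P^{-1}$ is Foata's fundamental transformation. They also showed \cite[\S2.5]{DKR} that a cone $\K$ for any finite real reflection group $W$ has as many chambers as there are elements in
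\[
W^\pitchfork(\K):=\{w\in W: V^w\cap\K\neq\varnothing\},
\]
where $V^w$ is the fixed space of $w$. Their statistic and their bijection, however, are confined to type $A$.

Our {\bf main results} remove this restriction. They grow out of a geometric reading of left-to-right maxima. Among the points with $x_{\sigma_1}\le\cdots\le x_{\sigma_n}$ and $x_j\ge j$ for all $j$, the one with least coordinate sum has $x_{\sigma_r}=\max(\sigma_1,\ldots,\sigma_r)$. At that point, the inequality $x_j\ge j$ is tight exactly when $j$ is a left-to-right maximum of $\sigma$. To imitate this in general, call the nonempty intersections of $\K$ with the relatively open faces of $\A$ the \emph{faces} of $\K$.

\begin{defn}
A \emph{frame} for $\K$ consists of affine functions $a_1,\ldots,a_m$ defining a polytope $Q=\{x: a_i(x)\ge0\text{ for all }i\}$, and a linear \emph{height} function $h$, such that
\begin{itemize}
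\item[(F1)] $Q\subset\K$, and $Q$ meets every face of $\K$;
\item[(F2)] at each point of a flat $X$, at most $\dim X$ of the $a_i$ vanish;
\item[(F3)] for each flat $X$, the function $h$ has a unique minimizer $x_X$ on $X\cap Q$.
\end{itemize}
\end{defn}

Conditions (F2) and (F3) only ask for general position. Section~\ref{sec:records} constructs frames, and shows that for each chamber $C$ the polytope $\overline C\cap Q$ has a unique lowest point $x_C$. Let $X(C)$ be the smallest flat containing $x_C$, and define the number of \emph{records} of $C$ by
\[
\rec(C):=\#\{i: a_i(x_C)=0\}.
\]

\begin{thm}\label{records-thm}
Every $\K$ has a frame. For any frame, $\rec(C)=\dim X(C)$, and each flat $X$ equals $X(C)$ for exactly $|\mu(V,X)|$ chambers $C$. Consequently,
\[
\Poin(\K,t)=\sum_{C\in\cham{\K}}t^{\,n-\rec(C)}.
\]
\end{thm}

The proof climbs from $X(C)$ to $V$ by elementary steps called \emph{pivots}. Each step uses a hyperplane, which may be selected by an arbitrary \emph{pivot rule}. In Section~\ref{sec:bijection} we multiply the corresponding reflections, and obtain a fundamental transformation for all Coxeter groups.

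\begin{thm}\label{coxeter-thm}
Let $W$ be a Coxeter group of finite rank, finite or infinite, and let $\A$ be its set of mirrors. Let $\K$ be a nonempty open convex subset of the Tits cone that meets finitely many mirrors. Each frame and pivot rule give explicit, mutually inverse bijections
\[
\Phi:W^\pitchfork(\K)\longrightarrow\cham{\K},\qquad \Psi:\cham{\K}\longrightarrow W^\pitchfork(\K)
\]
with $X(\Phi(w))=V^w$. In particular, $\rec(\Phi(w))=\dim V^w$.
\end{thm}

\noindent
For a finite reflection group the Tits cone is all of $V$, so every cone is allowed. Each of $\Phi,\Psi$ is computed by one linear program followed by at most $n$ pivots. Section~\ref{sec:posets} shows that \cite[Theorem 1.2]{DKR} is a special case.

\begin{thm}\label{poset-thm}
For each poset $P$ on $[n]$, there are a frame for $\K_P$ and a pivot rule for which $\rec=\LRmax_P$ and $\Psi=\Psi_P$.
\end{thm}

Section~\ref{sec:width} turns to the distribution of this statistic. When $\K=V$, the Whitney numbers are log-concave by a theorem of Huh \cite{Huh}. For poset cones, real-rootedness was shown to fail in \cite[\S5]{DKR}. We prove that log-concavity and unimodality fail as well, and that the limiting shape is completely arbitrary. Let $\kappa(P)$ be a random variable taking the value $k$ with probability $c_k(P)/\Poin(P,1)$.

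\begin{thm}\label{shape-thm}
For every probability distribution $\nu$ on $\R$, there are series-parallel posets $P_1,P_2,\ldots$ of width at most four, and real numbers $m_i$ and $s_i\to\infty$, such that
\[
\frac{\kappa(P_i)-m_i}{s_i}\longrightarrow\nu\quad\text{in distribution.}
\]
In particular, for every $r$ there is such a poset whose sequence of Whitney numbers has at least $r$ peaks.
\end{thm}

\noindent
For width two the Whitney numbers are log-concave (Remark~\ref{width-two}). We do not settle width three.

Several ingredients have precedents when $\K=V$. Greene and Zaslavsky \cite{GZ} interpreted $|\mu|$ by counting the chambers on which a generic linear function is bounded below. Lofano and Paolini \cite{LP} computed $\Poin(V,t)$ from the point of each closed chamber nearest to a generic base point. That is the closest antecedent of Theorem~\ref{records-thm}. For a cone, the nearest point can lie on the boundary of $\K$, which the polytope $Q$ prevents. Bijections between all chambers and no-broken-circuit (NBC) sets appear in \cite{JO,Del,FPWY}, and in the work of Gioan and Las Vergnas \cite{GL}, which also draws on linear programming. The idea of multiplying the reflections in an NBC set occurs in work of Barcelo and Goupil \cite{BG}. For cones and convex sets, Dorpalen-Barry \cite{DB} and Dorpalen-Barry, Proudfoot and Wang \cite{DPW} interpreted $\Poin(\K,t)$ as a Hilbert series, with a basis of NBC sets equinumerous with the chambers. Finally, Whitney numbers of the \emph{second} kind of matroids were recently shown to admit many peaks \cite{DLLW}.

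\section{Lowest points, pivots, and proof of Theorem~\ref{records-thm}}\label{sec:records}

\subsection{Preliminaries on frames and localizations}
Discard the hyperplanes that miss $\K$, so that $\A$ is finite.

\begin{lem}\label{frames-exist}
Every $\K$ has a frame.
\end{lem}

\begin{proof}
Pick a point in each face of $\K$, and a polytope inside $\overline\K$ having all these points in its interior. For a cone, one can intersect $\overline\K$ with a large cube. Let $a_i^0\ge0$ be the facet inequalities of this polytope, and for small $\epsilon>0$ put
\[
a_i=a_i^0-\epsilon^i,\qquad h=\epsilon x_1+\epsilon^2x_2+\cdots+\epsilon^nx_n .
\]
Then (F1) holds. If $\#I>\dim X$, some nontrivial combination $\sum_{i\in I}\beta_ia_i^0$ is constant on $X$. For small $\epsilon$ this constant differs from $\sum_{i\in I}\beta_i\epsilon^i$, which gives (F2). The edge directions of the polytopes $X\cap Q$ lie in a finite set independent of $\epsilon$. For small $\epsilon$ the function $h$ is nonconstant along each of them, which gives (F3).
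\end{proof}

For a flat $X$, let $\A_X$ be the set of hyperplanes containing $X$. Its chambers are taken in all of $V$.

\begin{defn}
An affine function $g$ is \emph{generic for $X$} if it vanishes on $X$ but on no strictly larger flat. In this case, let $\B(X,g)$ be the set of chambers of $\A_X$ on which $g\ge0$.
\end{defn}

For example, $\B(V,0)=\{V\}$. Modulo $X$, a closed chamber of $\A_X$ is a pointed cone, each of whose extreme rays spans a flat. Genericity therefore gives
\begin{equation}\label{strict}
g>0\text{ on }\overline D\setminus X\qquad\text{for all }D\in\B(X,g).
\end{equation}

Suppose that, in some arrangement, the hyperplanes through a point $y$ are exactly those of $\A_Y$. For a chamber $D$ of $\A_Y$, write $y\circ D$ for the unique chamber of that arrangement which lies in $D$ and has $y$ in its closure. The closures of $D$ and $y\circ D$ agree near $y$.

\subsection{Lowest points}
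Fix a frame and a flat $X$. By (F3), the point $x_X$ is a vertex of $X\cap Q$, so the functions $a_i$ indexed by $R=\{i:a_i(x_X)=0\}$ have no other common zero on $X$. By (F2), it follows that $\#R=\dim X$, that these functions are affine coordinates on $X$, and that $x_X$ lies on no hyperplane outside $\A_X$. In particular, $x_X$ determines $X$. There is a unique expression
\begin{equation}\label{dual}
h-h(x_X)=\sum_{i\in R}\lambda_ia_i+g_X
\end{equation}
in which the affine function $g_X$ vanishes on $X$. Near $x_X$, the set $X\cap Q$ is the orthant on which these coordinates are nonnegative, so all $\lambda_i\ge0$.

\begin{lem}\label{lowest}
The function $g_X$ is generic for $X$, and $(X,D)\mapsto C=x_X\circ D$ is a bijection
\[
\bigsqcup_{\text{flats }X}\B(X,g_X)\longrightarrow\cham{\K}.
\]
Moreover, $x_X$ is the unique lowest point of $\overline C\cap Q$.
\end{lem}

\begin{proof}
If $g_X$ vanishes on a flat $Y\supseteq X$, then \eqref{dual} gives $h\ge h(x_X)$ on $Y\cap Q$. Hence $x_Y=x_X$, and $Y=X$.

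Let $D\in\B(X,g_X)$. By \eqref{dual} and \eqref{strict}, one has $h\ge h(x_X)$ on $\overline D\cap Q$, with equality only at points of $X$, and hence only at $x_X$. This proves the last assertion. It also shows that $C$ determines $X$, and then $D$.

For surjectivity, take any $C\in\cham{\K}$. By (F1), the set $\overline C\cap Q$ has a lowest point $x$, and $x\in\K$. Let $X$ be the smallest flat containing $x$, and let $D$ be the chamber of $\A_X$ containing $C$, so that $C=x\circ D$. Since $\overline C$ and $\overline D$ agree near $x$, convexity shows that $x$ minimizes $h$ on $\overline D\cap Q$. This set contains $X\cap Q$, so $x=x_X$.

It remains to check that $g_X(y)\ge0$ for $y\in D$. Translating $y$ parallel to $X$ preserves both $g_X(y)$ and membership in $D$, so we may assume $a_i(y)=0$ for all $i\in R$. For small $\epsilon>0$, the point $x+\epsilon(y-x)$ then lies in $\overline D\cap Q$ and has height $h(x)+\epsilon g_X(y)$. Thus $g_X(y)\ge0$.
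\end{proof}

\subsection{Pivots}
Let $g$ be generic for a flat $X\ne V$, and choose $H=\{\alpha=0\}$ in $\A_X$. Consider the flats $Y$ with
\begin{equation}\label{cover}
Y\supset X,\qquad\dim Y=\dim X+1,\qquad Y\not\subseteq H.
\end{equation}
For each such $Y$, exactly one function of the form $g^Y=g-\lambda\alpha$ vanishes on $Y$. Choose a point $y_Y\in Y$ with $g(y_Y)>0$. The hyperplanes of $\A_X$ through $y_Y$ are those of $\A_Y$, and all choices of $y_Y$ lie in the same face of $\A_X$.

\begin{lem}\label{pivot}
The function $g^Y$ is generic for $Y$, and $(Y,D')\mapsto D=y_Y\circ D'$ is a bijection
\[
\bigsqcup_{Y\text{ as in \eqref{cover}}}\B(Y,g^Y)\longrightarrow\B(X,g).
\]
To invert it, choose the sign of $\alpha$ to be positive on $D$, and take the largest $\lambda$ for which $g-\lambda\alpha\ge0$ on $D$. Then $g^Y=g-\lambda\alpha$, and the zeros of this function in $\overline D$ affinely span $Y$.
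\end{lem}

\begin{proof}
If $g^Y$ vanished on a flat $Z\supsetneq Y$, then $g$ would vanish on $Z\cap H$. This flat contains $X$ and has dimension at least $\dim X+1$, contradicting the genericity of $g$.

Let $D'\in\B(Y,g^Y)$ and $D=y_Y\circ D'$, and take $\alpha>0$ on $D$. Then $\alpha(y_Y)>0$, so $g^Y=g-\lambda\alpha$ with $\lambda=g(y_Y)/\alpha(y_Y)>0$. Hence $g=g^Y+\lambda\alpha\ge0$ on $D$. For any larger $\lambda$, the function $g-\lambda\alpha$ is negative at $y_Y\in\overline D$. By \eqref{strict}, the zero set of $g^Y$ in $\overline D$ is $\overline D\cap Y$, which contains $X$ and $y_Y$. So the map is well defined, and the stated procedure recovers $Y$, and with it $D'$.

Conversely, let $D\in\B(X,g)$, again with $\alpha>0$ on $D$. Among the extreme rays of $\overline D$ modulo $X$ on which $\alpha>0$, choose one minimizing $g/\alpha$. Let $\lambda$ be this minimum. The ray spans a flat $Y$ satisfying \eqref{cover}, and by \eqref{strict} we may take $y_Y$ on it. Then $D=y_Y\circ D'$, where $D'$ is the chamber of $\A_Y$ containing $D$. The function $g^Y=g-\lambda\alpha$ is nonnegative on $\overline D$ and vanishes at $y_Y$. Since the closures of $D$ and $D'$ agree near $y_Y$, it is nonnegative on $D'$.
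\end{proof}

\begin{proof}[Proof of Theorem~\ref{records-thm}]
Frames exist by Lemma~\ref{frames-exist}. By Lemma~\ref{lowest}, the chambers with $X(C)=X$ have $x_C=x_X$, hence $\dim X$ records, and they are in bijection with $\B(X,g_X)$. Weisner's theorem for the geometric lattice $[V,X]$ states that $|\mu(V,X)|=\sum_Y|\mu(V,Y)|$, summed over the flats in \eqref{cover}; see \cite[\S\S3.9--3.10]{EC}. Lemma~\ref{pivot} and induction on $\codim X$ now give $\#\B(X,g)=|\mu(V,X)|$ for every $g$ generic for $X$.
\end{proof}

\section{A fundamental transformation for Coxeter groups: proof of Theorem~\ref{coxeter-thm}}\label{sec:bijection}

\subsection{Pivot sequences}
We first iterate Lemma~\ref{pivot}, still in an arbitrary arrangement.

\begin{defn}
A \emph{pivot rule} assigns a hyperplane $H(X,g)\in\A_X$ to each flat $X\neq V$ and each $g$ generic for $X$. A \emph{pivot sequence} is a chain of flats $X_0\subset X_1\subset\cdots\subset X_k=V$, with dimensions increasing by one, such that $X_j\not\subseteq H_j$ for $1\le j\le k$. Here the $H_j$ are defined recursively by
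\begin{equation}\label{recursion}
g_0=g_{X_0},\qquad H_j=H(X_{j-1},g_{j-1}),\qquad g_j=g_{j-1}^{X_j},
\end{equation}
where $g_j$ is formed using the hyperplane $H_j$.
\end{defn}

Note that $X_{j-1}=X_j\cap H_j$. Lemma~\ref{lowest}, followed by $k$ applications of Lemma~\ref{pivot}, gives the following.

\begin{prop}\label{sequences}
For any frame and pivot rule, pivot sequences are in bijection with $\cham{\K}$. The chamber $C$ attached to $X_0\subset\cdots\subset X_k$ has $X(C)=X_0$, and equals
\begin{equation}\label{chamber}
x_{X_0}\circ\bigl(y_1\circ(y_2\circ\cdots\circ(y_k\circ V)\cdots)\bigr)
\end{equation}
for any points $y_j\in X_j$ with $g_{j-1}(y_j)>0$.
\end{prop}

\begin{rem}
Order $\A$ linearly, and let $H(X,g)=\min\A_X$. Pivot sequences then correspond to the independent sets $H_1<\cdots<H_k$ whose intersection meets $\K$, and in which each $H_j$ is the least hyperplane containing $H_j\cap\cdots\cap H_k$. This is a standard description of NBC sets, so Proposition~\ref{sequences} matches the chambers with the $\K$-NBC sets of \cite{DB}.
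\end{rem}

\subsection{The maps $\Phi$ and $\Psi$}
Now let $W$ and $\K$ be as in Theorem~\ref{coxeter-thm}, and write $s_H$ for the reflection with mirror $H$. We need one standard fact \cite[\S2.6]{AB}: the stabilizer of an interior point of the Tits cone is finite, and is generated by the reflections in the mirrors through that point.

\begin{lem}\label{fixed}
Let $w\in W^\pitchfork(\K)$.
\begin{enumerate}
\item[(a)] The fixed space $V^w$ is a flat.
\item[(b)] If a mirror $H$ meets $V^w\cap\K$, then one of the spaces $V^w,V^{s_Hw}$ is not contained in $H$, and the other is its intersection with $H$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose a point of $V^w\cap\K$ lying only on those mirrors that contain $V^w$. Then $w$ is a product of reflections in these mirrors, so it fixes their intersection. That intersection is therefore $V^w$.

For (b), both spaces meet $H$ in the same subspace $Z$. Each of them either equals $Z$, or has dimension $\dim Z+1$ and is not contained in $H$. Both $w$ and $s_Hw$ fix a point of $\K$, so they have finite order. A real matrix $u$ of finite order has $\det u=(-1)^{\codim V^u}$. Since $\det s_H=-1$, the two dimensions differ.
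\end{proof}

\begin{defn}
Given $w\in W^\pitchfork(\K)$, put $w_0=w$ and $X_0=V^w$. As long as $X_{j-1}\ne V$, use \eqref{recursion} to define
\[
w_j=s_{H_j}w_{j-1},\qquad X_j=V^{w_j}.
\]
By Lemma~\ref{fixed}, this produces a pivot sequence. Let $\Phi(w)$ be its chamber \eqref{chamber}.

Given $C\in\cham{\K}$, compute $x_C$ and $X_0=X(C)$. Obtain the rest of its pivot sequence by repeating the inverse procedure of Lemma~\ref{pivot}, and let
\[
\Psi(C)=s_{H_1}s_{H_2}\cdots s_{H_k}.
\]
\end{defn}

\begin{proof}[Proof of Theorem~\ref{coxeter-thm}]
The pivot sequence built from $w$ ends with $V^{w_k}=V$. Thus $w_k=1$ and $w=s_{H_1}\cdots s_{H_k}$, which says that $\Psi(\Phi(w))=w$.

Conversely, take any pivot sequence and set $w_j=s_{H_{j+1}}\cdots s_{H_k}$. Then $V^{w_k}=X_k$. If $V^{w_j}=X_j$, then Lemma~\ref{fixed}(b) and $X_j\not\subseteq H_j$ give $V^{w_{j-1}}=X_j\cap H_j=X_{j-1}$. Hence $w_0\in W^\pitchfork(\K)$, and the sequence built from $w_0$ is the given one. By Proposition~\ref{sequences}, this shows $\Phi(\Psi(C))=C$. Finally, $X(\Phi(w))=X_0=V^w$.
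\end{proof}

\begin{ex}
Let $W$ have type $B_2$, with mirrors $x_1=0$, $x_2=0$ and $x_1=\pm x_2$, and let $\K=\R^2$. Number the chambers $C_1,\ldots,C_8$ counterclockwise, starting from $0<x_2<x_1$. Take $h=2x_1+x_2$ and $Q=\{x_1\ge-1,\ x_2\ge-2,\ h\le1\}$.
\[
\begin{array}{c|cccccc}
C& C_6&C_3&C_4&C_5&C_7&C_1,C_2,C_8\\\hline
x_C&(-1,-2)&(-1,1)&(-1,0)&(-1,-1)&(0,-2)&(0,0)\\
\rec(C)&2&1&1&1&1&0
\end{array}
\]
Thus $\Poin(\K,t)=1+4t+3t^2$. The map $\Psi$ sends $C_6$ to the identity, and each chamber with one record to the reflection fixing its lowest point. At the origin we have $g_0=h$; let the rule choose $H_1=\{x_2=0\}$. The chambers $C_1,C_2,C_8$ give $g_1=2(x_1-x_2)$, $2x_1$ and $2(x_1+x_2)$ respectively. So $\Psi(C_2)=-1$, while $\Psi(C_1)$ and $\Psi(C_8)$ are the two quarter turns.
\end{ex}

\section{Poset cones and proof of Theorem~\ref{poset-thm}}\label{sec:posets}

We recall the definitions from \cite[\S3.2]{DKR}. Let $\sigma=[\sigma_1,\ldots,\sigma_n]$ be a linear extension of $P$, with chamber $C=\{x_{\sigma_1}<\cdots<x_{\sigma_n}\}$. Repeatedly remove from $\sigma$ the longest initial segment that is an antichain. The $k$th segment removed is \emph{Level} $k$. An entry of Level $k$ is \emph{essential} if $k=1$, or if it lies above some entry of Level $k-1$ in $P$. It is a \emph{$P$-left-to-right maximum} if it is essential and exceeds, as an integer, all earlier essential entries of its Level. The first entry of each Level has this property. Cutting $\sigma$ before each $P$-left-to-right maximum gives the cycles of $\Psi_P(\sigma)$.

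\subsection{The frame}
Put $q=1/(4n+4)$, and fix $\delta>0$ with $(n+1)\delta<(q/2)^n$. Adjoin to $P$ a least element $0$ of Level $0$, whose coordinate is the constant $x_0=-1$. Let $h=x_1+\cdots+x_n$, and define $Q$ by
\begin{equation}\label{QP}
x_j\ge qx_i+(j+\theta_{ij})\delta\quad(0\le_P i<_Pj),\qquad\qquad x_j\le-\theta_j\delta\quad(j\in[n]),
\end{equation}
where the numbers $\theta_{ij},\theta_j\in(0,\frac14)$ are generic.

\begin{lem}
This is a frame for $\K_P$.
\end{lem}

\begin{proof}
Points of $Q$ satisfy $-q<x_j<0$, and $x_j>qx_i>x_i$ for $i<_Pj$. So $Q$ is a polytope in $\K_P$. The faces of $\K_P$ correspond to the ordered set partitions $(B_1,\ldots,B_m)$ of $[n]$ in which $i$ lies in an earlier block than $j$ whenever $i<_Pj$. The point equal to $-(q/2)^k$ on each $B_k$ lies in this face. It also lies in $Q$, because all $x_j-qx_i$ in \eqref{QP} and all $-x_j$ are at least $(q/2)^n$. This gives (F1).

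The constant terms in \eqref{QP} vary independently, so (F2) holds generically, as in Lemma~\ref{frames-exist}. Each $X\cap Q$ is closed under coordinatewise minima, which gives (F3).
\end{proof}

\begin{lem}\label{poset-lowest}
The coordinates of $x_C$, read in the order $\sigma$, increase exactly at the $P$-left-to-right maxima. Every inequality of \eqref{QP} that is tight at $x_C$ is of the first kind, with $j$ a $P$-left-to-right maximum.
\end{lem}

\begin{proof}
Put $\sigma_0=0$ and $z_0=-1$, and define recursively
\[
z_{\sigma_r}=\max(z_{\sigma_{r-1}},M_{\sigma_r}),\qquad M_j=\max_{i<_Pj}\bigl(qz_i+(j+\theta_{ij})\delta\bigr).
\]
Every point of $\overline C\cap Q$ is coordinatewise at least $z$. For $k,j\in[n]$, consider the intervals
\[
I(k,j)=\bigl(-q^k+j\delta,\ -q^k+(j+\tfrac12)\delta\bigr).
\]
They are disjoint, are ordered lexicographically by $(k,j)$, and lie in $(-1,-\delta)$. Since $q(n+1)=\frac14$, we have $qz_i+(j+\theta_{ij})\delta\in I(k,j)$ whenever $z_i$ lies in some $I(k-1,\ell)$, or $k=1$ and $i=0$.

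We show by induction on $r$ that $z_{\sigma_r}\in I(k,\ell)$, where $k$ is the Level of $\sigma_r$ and $\ell$ is the last $P$-left-to-right maximum among $\sigma_1,\ldots,\sigma_r$. Let $j=\sigma_r$. Every $i<_Pj$ has Level less than $k$, so $M_j\in I(k',j)$ for some $k'\le k$, with equality exactly when $j$ is essential.
\begin{itemize}
\item If $j$ begins its Level, then $M_j\in I(k,j)$, and $M_j>z_{\sigma_{r-1}}$.
\item Otherwise $z_{\sigma_{r-1}}\in I(k,\ell')$, where $\ell'$ is the largest earlier essential entry of Level $k$. Then $M_j>z_{\sigma_{r-1}}$ if $j$ is essential and $j>\ell'$, and $M_j<z_{\sigma_{r-1}}$ if not.
\end{itemize}
This completes the induction. In particular, $z$ satisfies the upper bounds in \eqref{QP} strictly, so $z=x_C$. The two cases also show that $z_j=z_{\sigma_{r-1}}>M_j$ unless $j$ is a $P$-left-to-right maximum, in which case $z_j>z_{\sigma_{r-1}}$.
\end{proof}

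\subsection{The pivot rule}
Let $H(X,g)$ be a mirror in $\A_X$ farthest from the gradient of $g$, with ties broken in any fixed way. Concretely, it is a hyperplane $x_u=x_v$ containing $X$ for which the coefficients of $x_u$ and $x_v$ in $g$ are farthest apart.

\begin{proof}[Proof of Theorem~\ref{poset-thm}]
Identify flats with set partitions. By Lemma~\ref{poset-lowest}, the blocks of $X_0=X(C)$ are the cycles of $\Psi_P(\sigma)$. Hence $\rec(C)=\LRmax_P(\sigma)$. We claim that every stage of the pivot sequence of $C$ has this property:
\begin{itemize}
\item[($*$)] The blocks of $X_j$ are segments of $\sigma$, and each entry that is not first in its block has a positive coefficient in $g_j$.
\end{itemize}
For $j=0$, equation \eqref{dual} and Lemma~\ref{poset-lowest} show that the linear part of $g_0$ is $h-\sum\lambda_{i\ell}(x_\ell-qx_i)$, where $\lambda_{i\ell}\ge0$ and each $\ell$ is first in its block. All other entries therefore have coefficient at least $1$.

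Assume ($*$) at stage $j-1$. Since $g_{j-1}$ vanishes on $X_{j-1}$, it is linear, and its coefficients sum to zero on each block. So in a nonsingleton block, the first entry is the only one with a negative coefficient. Thus $H_j=\{x_{b_0}=x_{b_i}\}$ for some block $[b_0,\ldots,b_m]$ and some $i\ge1$.

Put $d_r=x_{b_r}-x_{b_{r-1}}$. These differences, taken over all blocks, are coordinates modulo $X_{j-1}$ in which the chamber of $\A_{X_{j-1}}$ containing $C$ is the positive orthant. Our block contributes $\sum_r\gamma_rd_r$ to $g_{j-1}$, where $\gamma_r$ is the sum of the coefficients of $b_r,\ldots,b_m$. So $\gamma_1>\cdots>\gamma_m>0$. Since $\alpha=d_1+\cdots+d_i$, the procedure in Lemma~\ref{pivot} gives $\lambda=\gamma_i$, and $X_j$ is obtained by cutting the block just before $b_i$. Only the coefficients of $b_0$ and $b_i$ change, so ($*$) holds at stage $j$.

Finally, in $\Sym_n$ one has
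\[
(b_0,b_i)\cdot(b_0,\ldots,b_{i-1})(b_i,\ldots,b_m)=(b_0,\ldots,b_m).
\]
By downward induction on $j$, the cycles of $s_{H_{j+1}}\cdots s_{H_k}$ are the blocks of $X_j$, read in the order $\sigma$. The case $j=0$ says that $\Psi(C)=\Psi_P(\sigma)$.
\end{proof}

\section{Posets of width four and proof of Theorem~\ref{shape-thm}}\label{sec:width}

Our posets will be disjoint unions of two long posets of width two, each carrying a periodic pattern. A random linear extension slides one pattern past the other by a random amount, and $\kappa(P)$ measures their overlap. To prove this, we first replace $\kappa(P)$ by a sum of local statistics.

\subsection{A sum over faces}
Put $\langle t\rangle_j=(t-1)(2t-1)\cdots((j-1)t-1)$, with $\langle t\rangle_1=1$. For disjoint unions of chains, the next formula is the series expansion of \cite[Theorem 1.4]{DKR}.

\begin{prop}\label{faces}
Every poset $P$ satisfies
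\[
\Poin(P,t)=\sum_{\text{faces }(B_1,\ldots,B_m)\text{ of }\K_P}\ \prod_{i=1}^m\langle t\rangle_{\#B_i}.
\]
\end{prop}

\begin{proof}
Apply \eqref{zas} inside a flat $\pi$, viewed as a set partition. The number of faces spanning $\pi$ is $\sum_\rho|\mu(\pi,\rho)|$, summed over the flats $\rho\ge\pi$. Every refinement of a flat is a flat, and the partition lattice of an $r$-set has M\"obius number $\pm(r-1)!$. Hence the right side equals $\sum_\rho\prod_{R\in\rho}f_{\#R}$, where
\[
f_r=\sum_{\text{partitions }\pi\text{ of }[r]}(\#\pi-1)!\prod_{B\in\pi}\langle t\rangle_{\#B}.
\]
The binomial theorem gives $G(x):=\sum_{j\ge1}\langle t\rangle_jx^j/j!=1-(1-tx)^{1/t}$. By the compositional formula \cite[\S5.1]{EC},
\[
\sum_{r\ge1}f_r\frac{x^r}{r!}=-\log(1-G(x))=-\frac1t\log(1-tx).
\]
Thus $f_r=(r-1)!\,t^{r-1}$, and $\rho$ contributes $|\mu(V,\rho)|\,t^{\codim\rho}$.
\end{proof}

A \emph{window} of a linear extension $\sigma$ is a set of consecutive entries. Let $A_j$ be the number of windows of size $j$ that are antichains, and put
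\[
\Lambda=\frac{A_2}{2}+\frac{A_3}{6}+\frac{A_4}{12}.
\]
We regard $\Lambda$ as a random variable by choosing $\sigma$ uniformly.

\begin{lem}\label{local}
Consider a sequence of posets $P$ of width at most four, with $n$ elements, and real numbers $m,s$ depending on $P$ with $s/\sqrt n\to\infty$. If $(\Lambda-m)/s$ converges in distribution, then $(\kappa(P)-m)/s$ has the same limit.
\end{lem}

\begin{proof}
Cutting a linear extension into antichain windows gives a face $(B_1,B_2,\ldots)$, and each face arises in $\prod_i(\#B_i)!$ ways. So Proposition~\ref{faces} reads $\Poin(P,t)=\sum_\sigma Z_n(\sigma)$, where
\[
Z_0=1,\qquad Z_r=Z_{r-1}+\sum_{j=2}^4\chi_{r,j}\frac{\langle t\rangle_j}{j!}Z_{r-j}.
\]
Here $\chi_{r,j}$ is $1$ if an antichain window of size $j$ ends at position $r$, and is $0$ otherwise.

Let $t=1+\eta$ with $\eta$ complex and small. Then $\langle t\rangle_j/j!=\eta/(j(j-1))+O(|\eta|^2)$. Since $\frac12+\frac16+\frac1{12}<1$, induction on $r$ gives $|Z_r/Z_{r-1}-1|\le|\eta|$ once $|\eta|$ is below an absolute constant. Substituting this into the recursion yields
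\[
\frac{Z_r}{Z_{r-1}}=1+\eta\sum_{j=2}^4\frac{\chi_{r,j}}{j(j-1)}+O(|\eta|^2),
\qquad\text{so}\qquad Z_n=\exp\bigl(\eta\Lambda+O(n|\eta|^2)\bigr),
\]
with absolute implied constants. Now fix $\xi\in\R$ and take $t=e^{\mathrm i\xi/s}$. Since $0\le\Lambda\le n$, we get $Z_n=e^{\mathrm i\xi\Lambda/s}+o(1)$ uniformly in $\sigma$. Therefore
\[
\E\,e^{\mathrm i\xi\kappa(P)/s}=\E\,Z_n=\E\,e^{\mathrm i\xi\Lambda/s}+o(1),
\]
and L\'evy's continuity theorem finishes the proof.
\end{proof}

\subsection{Two sliding patterns}
Fix two finite unions of arcs $U,U'\subseteq\R/\Z$. Let $F(\theta)$ be the length of $U\cap(U'+\theta)$, a continuous function of $\theta$. For large even $N$, put $p=\lfloor N^{0.48}\rfloor$ and $L=\lfloor N^{0.9}\rfloor$, so that
\begin{equation}\label{scales}
\sqrt L\log N=o(p),\qquad p=o(\sqrt N),\qquad\sqrt N\log N=o(L),\qquad L=o(N).
\end{equation}
Let $J$ be the set of integers in $[N/2,N/2+L)$. Reading fractions modulo $1$, define
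\[
T=\{i\in J: i\text{ even},\ i/p\in U\},\qquad T'=\{0\le j<N: j\text{ even},\ j/p\in U'\}.
\]
Begin with the disjoint union of two chains $u_1<\cdots<u_N$ and $v_1<\cdots<v_N$. Delete the single relation $u_{i+1}<u_{i+2}$ for each $i\in T$, and the single relation $v_{j+1}<v_{j+2}$ for each $j\in T'$. Call these pairs \emph{twins}. The resulting poset $P^{(N)}$ is a disjoint union of two ordinal sums of antichains of size at most two. It is therefore series-parallel, of width at most four.

\begin{prop}\label{overlap}
There are real numbers $m_N$ such that $64(\kappa(P^{(N)})-m_N)/L$ converges in distribution to $F(\Theta)$, where $\Theta$ is uniform on $\R/\Z$.
\end{prop}

\begin{proof}
By Lemma~\ref{local}, it suffices to prove this for $\Lambda$ in place of $\kappa(P^{(N)})$. Erasing subscripts turns a uniform linear extension into a uniform word with $N$ letters $u$ and $N$ letters $v$. This word determines which two positions each pair of twins occupies, and so it determines $A_2,A_3,A_4$. We realize it as the first $2N$ letters of an infinite sequence of fair coin tosses, conditioned on those letters being balanced. That event has probability at least $1/(2N+1)$.

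We use the following consequence of Hoeffding's inequality \cite{Hoe}. Suppose that at most $M$ random variables, bounded by an absolute constant, can be divided into three families, each consisting of independent variables. Then their sum lies within $\sqrt M\log N$ of its mean, except with probability $O(e^{-\gamma\log^2N})$ for an absolute $\gamma>0$. We apply this to polynomially many sums in the unconditioned sequence. Even after conditioning, all the resulting bounds hold simultaneously with probability $1-o(1)$.

\medskip
\noindent{\sf Step 1. The statistics $A_2$ and $A_3$ are concentrated.}

An antichain window of size two or three either reads $uv$ or $vu$, or contains exactly one pair of twins. The number of windows $uv$ or $vu$ is a sum of $2N-1$ independent indicators.

Let $G_i$ be the number of $v$'s between the $i$th and $(i+1)$st $u$. These variables are independent. The twins indexed by $i\in T$ lie in $\mathbf 1[G_{i+1}=0]$ antichain windows of size two, and in
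\[
\mathbf 1[G_{i+1}=1]+\mathbf 1[G_{i+1}=0]\bigl(\mathbf 1[G_i>0]+\mathbf 1[G_{i+2}>0]\bigr)
\]
of size three. These counts are independent as $i$ runs over a residue class modulo $4$. The same applies to $T'$, with the letters exchanged. Truncating a balanced sequence after $2N$ letters loses only $O(1)$ of these windows. Hence, for some constant $m_N$, with probability $1-o(1)$,
\begin{equation}\label{A23}
A_2/2+A_3/6=m_N+O(\sqrt N\log N).
\end{equation}

\medskip
\noindent{\sf Step 2. The statistic $A_4$ measures the overlap.}

Let the first $2k$ letters contain $k+S_k$ letters $u$ and $k-S_k$ letters $v$, and put $S=S_{N/2}$. Let $I_k$ indicate the event that $k+S_k$ is even and the next four letters consist of two $u$'s and two $v$'s. An antichain of size four consists of one pair of twins from each component, so
\begin{equation}\label{A4}
A_4=\sum_{k<N}I_k\,\mathbf 1[k+S_k\in T]\,\mathbf 1[k-S_k\in T'].
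\end{equation}
For $k\ge1$, the variable $I_k$ is determined by the first $2k+4$ letters. Given the first $2k-2$ letters, its mean is always $\frac12\cdot\frac6{16}=\frac3{16}$. So the $I_k$ with $k\geq1$ in one residue class modulo $3$ are independent. With probability $1-o(1)$, we therefore have
\begin{enumerate}
\item[(a)] $|S_k|\le\sqrt N\log N$ for all $k\le N$;
\item[(b)] $|S_k-S|\le\sqrt L\log N$ for all $k\in J$;
\item[(c)] $\bigl|\sum_{k\in J'}(I_k-\frac3{16})\bigr|\le\sqrt p\log N$ for all intervals $J'\subseteq J$ with $\#J'\le p$.
\end{enumerate}

The parity conditions in $T$ and $T'$ are already imposed by $I_k$. By (a), replacing the condition $k+S_k\in J$ by $k\in J$ changes $O(\sqrt N\log N)$ terms of \eqref{A4}, and $0\le k-S_k<N$ holds for all $k\in J$. By (b), replacing $S_k$ by $S$ in the conditions $(k+S_k)/p\in U$ and $(k-S_k)/p\in U'$ changes $O(\sqrt L\log N)$ terms among any $p$ consecutive ones. Both errors total $o(L)$ by \eqref{scales}.

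What remains is the sum of $I_k$ over
\[
\{k\in J:(k+S)/p\in U,\ (k-S)/p\in U'\}.
\]
This set has $LF(2S/p)+O(p+L/p)$ elements, and is a disjoint union of $O(L/p)$ intervals of size at most $p$. So (c) gives $A_4=\frac3{16}LF(2S/p)+o(L)$. Together with \eqref{A23}, this shows that, with probability $1-o(1)$,
\[
\Lambda=m_N+\frac L{64}F(2S/p)+o(L).
\]

\medskip
\noindent{\sf Step 3. The shift is equidistributed.}

After conditioning, $S$ takes the value $d$ with probability $\binom N{N/2+d}^2/\binom{2N}N$. This sequence is unimodal with maximum $O(N^{-1/2})$, so its total variation is $O(N^{-1/2})$. The probabilities of any two residue classes modulo $p$ differ by at most this variation. By \eqref{scales}, every class has probability $(1+o(1))/p$, uniformly. Hence $S/p$, and with it $2S/p$, converges to the uniform distribution on $\R/\Z$. The proposition follows because $F$ is continuous.
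\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape-thm}]
Let $\mathcal N$ be the set of distributions $\nu$ for which the first assertion holds. It is closed under increasing affine maps. A diagonal argument shows that it is also closed under weak limits. By Proposition~\ref{overlap}, it contains the distribution of $F(\Theta)$ for all choices of $U,U'$.

Given a continuous function $f:\R/\Z\to[0,1]$, take
\[
U=[0,\epsilon],\qquad U'=\bigcup_{a=0}^{M-1}\left[\frac aM,\frac{a+f(a/M)}M\right].
\]
As $M\to\infty$, the value $F(\theta)$ tends to $\int_{-\theta}^{-\theta+\epsilon}f$. Dividing by $\epsilon$ and letting $\epsilon\to0$ shows that $\mathcal N$ contains the distribution of $f(-\Theta)$, which is that of $f(\Theta)$. By rescaling, the same holds for every continuous $f:\R/\Z\to\R$. Every distribution on $\R$ is that of a measurable function of $\Theta$, and every measurable function is an almost everywhere limit of continuous ones. So $\mathcal N$ contains all distributions.

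For the last assertion, let $\nu$ be uniform on $\{2,4,\ldots,2r\}$. For $1\le a\le 2r+1$, the interval $m_i+s_i(a-\frac12,a+\frac12]$ contains $s_i+O(1)$ integers. The probability that $\kappa(P_i)$ lies in it tends to $1/r$ for even $a$, and to $0$ for odd $a$. For large $i$, each even interval therefore contains a Whitney number larger than some Whitney number in each neighboring interval. This gives at least $r$ peaks.
\end{proof}

\begin{rem}\label{width-two}
Label $P$ so that $[1,2,\ldots,n]$ is a linear extension. Listing each block in decreasing order identifies the faces of $\K_P$ with linear extensions in which some descents are marked. If $P$ has width two, Proposition~\ref{faces} gives each marked descent the weight $t-1$. So $\Poin(P,t)$ is the $P$-Eulerian polynomial, without the extra hypothesis on $P$ made in \cite[\S5]{DKR}. Alexandersson and Jal \cite{AJ} have a version of this identity in terms of rook placements, and they proved that these polynomials are ultra-log-concave. They need not be real-rooted, by Stembridge's naturally labeled example of width two \cite{Ste}. Thus the closing question of \cite{DKR} has a negative answer.
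\end{rem}

One case remains between Remark~\ref{width-two} and Theorem~\ref{shape-thm}.

\begin{question}
Are the Whitney numbers of a poset of width three always unimodal?
\end{question}

\end{document}
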